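\documentclass[11pt]{article}
\usepackage[left=1.3in,top=1.0in,right=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{deff}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{exa}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vol}{\mathrm{Vol}\,}

\begin{document}

\title{\textsf{Centroids of generalized permutahedra and \\ the core-center of a convex game.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The core of a convex game is a generalized permutahedron, and its centroid is the allocation known as the core-center. We prove that the core-center is aggregate monotonic on convex games with $n$ players if and only if $n \leq 3$. From four players on, a player can lose when the worth of the grand coalition increases and nothing else changes. The loss can exceed the increase by a factor exponential in $n$.

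We also show that exponential growth is the worst that can happen. The core-center is Lipschitz continuous on all games with a nonempty core, and on convex games its Lipschitz constant is at most $81^{n-1}$. Hence the optimal Lipschitz constant and the largest possible loss are both $2^{\Theta(n)}$.
\end{abstract}

\section{\textsf{Introduction.}}

A cooperative game assigns a worth $v(S)$ to each coalition $S$ of a set $N$ of $n$ players. Its core is the polytope of divisions of $v(N)$ that give every coalition at least its worth. The cores of Shapley's convex games \cite{Sh} are the base polytopes of submodular optimization \cite{Ed}, also called generalized permutahedra \cite{Po}. Among them are permutahedra, associahedra, graphical zonotopes, matroid polytopes, and the cores of bankruptcy problems. Gonz\'alez-D\'iaz and S\'anchez-Rodr\'iguez \cite{GS} proposed the centroid of the core as a way of dividing $v(N)$, and named it the \emph{core-center}.

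Two standard tests for such a rule concern its behavior when the game changes. The first is \emph{aggregate monotonicity}: if $v(N)$ increases and all other worths stay the same, nobody should receive less. Megiddo \cite{Me} showed that the nucleolus fails this test, and Hokari \cite{Hok} showed that it fails even on convex games with four players. The core-center fails it on general games with a nonempty core \cite{GS}, but it has good monotonicity properties for airport problems \cite{GMQS} and bankruptcy problems \cite{MQS}. The second test is stability. The core-center is continuous \cite{GS}, which is a delicate fact, since the centroid of a general convex set can jump when the dimension drops. Lipschitz constants of other allocation rules have been studied by Kumabe and Yoshida \cite{KY}. To our knowledge, it was not known whether the core-center is aggregate monotonic on convex games, or whether it is Lipschitz continuous. We settle both questions, and find the order of growth of the relevant constants.

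In Part 1 we show that aggregate monotonicity holds on convex games exactly when $n \leq 3$. We then introduce a substitution operation under which small losses multiply. The table compares our results for convex games with the elementary facts about the Shapley value.

\bigskip

\begin{center}
\begin{tabular}{|l|c|c|}
\hline
 & Shapley value & core-center \\
\hline\hline
largest loss per unit added to $v(N)$, $n \leq 3$ & $0$ & $0$ \\
\hline
largest loss per unit added to $v(N)$, $n \geq 4$ & $0$ & $2^{\Theta(n)}$ \\
\hline
Lipschitz constant in the maximum norm & at most $2$ & $2^{\Theta(n)}$ \\
\hline
\end{tabular}
\end{center}

\bigskip

Part 2 contains the upper bounds. We first prove that the centroid of any polytope with fixed facet directions is a Lipschitz function of the right-hand sides. We then prove the bound $81^{n-1}$ for convex games. Its main ingredient is an estimate for the surface-to-volume ratio of a generalized permutahedron in terms of a Gomory--Hu tree. The largest loss turns out to be $\gamma^{n+o(n)}$ for a constant $1.149 < \gamma \leq 81$. We do not determine $\gamma$.

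\bigskip
\bigskip

\noindent
\begin{Large}
\textsf{PART 1. MONOTONICITY OF THE CORE-CENTER.}
\end{Large}

\bigskip

In Section \ref{sec:games} we fix notation and state the results of this part, Theorems \ref{th:threshold} and \ref{th:loss}. In Section \ref{sec:stars} we treat three players and compute the core-center of a star. In Section \ref{sec:subst} we substitute stars into one another to obtain exponential losses.

We will use the continuity of the core-center \cite{GS}. It also follows from Corollary \ref{cor:balanced}, whose proof does not depend on this part.

\section{\textsf{Convex games and their cores.}}\label{sec:games}

For $x \in \R^N$ and $S \subseteq N$ we write $x(S)=\sum_{i \in S}x_i$.

\begin{deff}
A \emph{game} on $N$ is a function $v:2^N \to \R$ with $v(\emptyset)=0$. Its norm is $\|v\|=\max_S |v(S)|$, and its \emph{core} is
\[
C(v)=\{x \in \R^N \, : \, x(N)=v(N), \ x(S) \geq v(S) \textrm{ for all } S \subseteq N\}.
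\]
The game is \emph{balanced} if $C(v) \neq \emptyset$. In that case the \emph{core-center} $\mu(v)$ is the mean of the uniform probability measure on $C(v)$, taken within the affine hull of $C(v)$. The game is \emph{convex} if
\[
v(S)+v(T) \leq v(S \cup T)+v(S \cap T) \qquad \textrm{for all } S,T \subseteq N.
\]
\end{deff}

For $S \neq \emptyset$, the \emph{unanimity game} $u_S$ takes the value $1$ on the supersets of $S$ and $0$ elsewhere. Its core is the simplex $\Delta_S$ whose vertices are the unit vectors $e_i$ with $i \in S$. Nonnegative combinations of unanimity games are convex, and are called \emph{totally positive}. Adding $tu_N$ to a game changes only the worth of $N$. Adding $tu_{\{i\}}$, for any real $t$, preserves convexity and translates the core by $te_i$.

\begin{prop}\label{prop:basic}\cite{Ed,Po,Sh}
Let $v$ and $v'$ be convex games on $N$. Then $C(v)$ is nonempty, the minimum of $x(S)$ over $C(v)$ is $v(S)$ for every $S$, and $C(v+v')=C(v)+C(v')$.
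\end{prop}

It follows that the values of $x(S)$ on the core of a convex game fill an interval of length
\[
w(S):=v(N)-v(S)-v(N \setminus S),
\]
which we call the \emph{width} of $S$. We say that $v$ is \emph{connected} if $w(S)>0$ for all $\emptyset \neq S \subsetneq N$. In that case each inequality $x(S) \geq v(S)$ with $\emptyset \neq S \subsetneq N$ is strict somewhere on the core, so the core has dimension $n-1$. If $v$ is convex and $t>0$, then $v+tu_N$ is convex and connected.

\begin{deff}
A real number is an \emph{$n$-rate} if it lies in the closure of the set of quotients
\begin{equation}\label{eq:quotient}
\frac{\mu_i(v+tu_N)-\mu_i(v)}{t},
\end{equation}
where $v$ is a convex game with $n$ players, $i$ is a player, and $t>0$. Let $R_n$ be the supremum of the absolute values of the $n$-rates. The \emph{largest loss} $D_n$ is the supremum of $\max(0,-\rho)$ over all $n$-rates $\rho$.
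\end{deff}

Thus the core-center is aggregate monotonic on convex games with $n$ players if and only if $D_n=0$. We will prove the following.

\begin{theorem}\label{th:threshold}
The core-center is aggregate monotonic on convex games with $n$ players if and only if $n \leq 3$.
\end{theorem}

\begin{theorem}\label{th:loss}
For all $n \geq 4$ we have
\[
D_n \geq \frac12 \left(\frac72\right)^{\lfloor (n-4)/9 \rfloor},
\]
and this remains true if only totally positive games are allowed. Moreover, $R_{n+m-1} \geq R_nR_m$ and $D_{n+3} \geq R_n/2$ for all $m,n \geq 1$.
\end{theorem}

\section{\textsf{Three players, and stars.}}\label{sec:stars}

\begin{prop}\label{prop:three}
We have $D_n=0$ for $n \leq 3$.
\end{prop}

\begin{proof}
For $n \leq 2$ the players share any increase equally. Let $n=3$, and translate the core so that $v(\{i\})=0$ for all $i$. Write $T=v(N)$ and $c_i=v(N \setminus \{i\})$. Convexity means that $c_i \geq 0$ and $c_i+c_j \leq T$ for $i \neq j$. By continuity, it suffices to show that $\partial \mu_1/\partial T \geq 0$ when $v$ is connected.

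The core is the triangle $T\Delta_N$ with the three corners $\{x_i > T-c_i\}$ removed. These corners are disjoint triangles with sides proportional to $c_1,c_2,c_3$. Therefore
\[
\mu_1=\frac{\frac13T^3-c_1^2\left(T-\frac23c_1\right)-\frac13\left(c_2^3+c_3^3\right)}{T^2-c_1^2-c_2^2-c_3^2}.
\]
We differentiate in $T$, normalize to $T=1$, and write $c=c_1$. The numerator of the derivative is
\[
W=\frac{1-4c^3+3c^4}{3}-\phi(c_2)-\phi(c_3), \qquad \textrm{where } \phi(y)=(1-c^2)y^2-\frac23y^3.
\]
The function $\phi$ is increasing on $[0,1-c]$, and this interval contains $c_2$ and $c_3$.

If $c \leq \frac12$, we may increase $c_2$ and $c_3$ within this interval until $c_2+c_3=1$. Then $\phi(c_2)+\phi(c_3)=\frac13-c^2(1-2c_2c_3) \leq \frac13-\frac12c^2$, so
\[
W \geq c^2\left(c^2-\tfrac43c+\tfrac12\right) \geq 0.
\]
If $c \geq \frac12$, we replace both $c_2$ and $c_3$ by $1-c$, and obtain
\[
W \geq \tfrac13(1-c)^2(9c^2-2c-1) \geq 0. \qedhere
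\]
\end{proof}

\begin{deff}
Let $z$ be a connected convex game on a set $G$, and let $a \in G$. The \emph{slope} $r(z,a)$ is the right derivative of $t \mapsto \mu_a(z+tu_G)$ at $t=0$.
\end{deff}

The slope exists. Indeed, for any convex $z$ we have $C(z+tu_G)=C(z)+t\Delta_G$, so the $(|G|-1)$-dimensional volume and the first moments of this polytope are polynomials in $t \geq 0$ \cite[Chapter 5]{Sc}.

The \emph{star} with center $a$ and $k \geq 1$ leaves is the connected game
\[
z_k=\sum_{g \in G \setminus \{a\}}u_{\{a,g\}}, \qquad |G|=k+1.
\]

\begin{prop}\label{prop:star}
For $t \geq 0$ we have
\[
\mu_a(z_k+tu_G)=\left.\sum_{j=0}^k\binom kj\frac{t^j}{j!}\left(\frac{k-j}{2}+\frac{t}{j+1}\right)\right/\sum_{j=0}^k\binom kj\frac{t^j}{j!}.
\]
In particular, $r(z_k,a)=1-k/2$.
\end{prop}

\begin{proof}
We use the payoffs of the leaves as coordinates. The core is given by $x_g \geq 0$ and $x(T) \leq |T|+t$ for all sets $T$ of leaves. The latter inequalities say that $\sum_g \max(0,x_g-1) \leq t$.

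Consider the region where a prescribed set of $j$ leaves receive more than $1$ and the others do not. It is the product of a unit cube of dimension $k-j$ and a simplex of volume $t^j/j!$. On this region the $j$ leaves have mean payoff $1+t/(j+1)$, and the other leaves have mean payoff $1/2$. The total is $k+t$, so the center has mean payoff $(k-j)/2+t/(j+1)$. Summing over the regions gives the formula, which equals $k/2+(1-k/2)t+O(t^2)$.
\end{proof}

\begin{exa}\label{exa:four}
Take the star with three leaves, and raise the worth of the grand coalition from $3$ to $4$. The core-center changes from
\[
\left(\frac32,\frac12,\frac12,\frac12\right) \qquad \textrm{to} \qquad \frac1{136}\,(199,115,115,115).
\]
The center loses $5/136$.
\end{exa}

\section{\textsf{Substitution.}}\label{sec:subst}

We now replace one player of a game by a team, whose members play a second game among themselves.

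\begin{deff}
Let $v$ and $z$ be games on $N$ and $G$, where $N \cap G=\{a\}$. For $S \subseteq N \cup G$, let $\overline S=(S \setminus G) \cup \{a\}$ if $G \subseteq S$, and let $\overline S=S \setminus G$ otherwise. The \emph{substitution} of $z$ into $v$ is the game on $N \cup G$ given by
\[
(v \circ z)(S)=v(\overline S)+z(S \cap G).
\]
\end{deff}

In terms of unanimity games, each term $u_S$ of $v$ with $a \in S$ becomes $u_{S \cup G}$, and then $z$ is added. So substitution preserves total positivity, and
\begin{equation}\label{eq:commute}
(v+tu_N) \circ z=v \circ z+tu_{N \cup G}.
\end{equation}

\begin{lemma}\label{lem:fibers}
Suppose that $v$ and $z$ are convex and $v(\{a\}) \geq 0$. Then $v \circ z$ is convex. Given $x \in \R^{N \cup G}$, define $y \in \R^N$ by $y_a=x(G)-z(G)$ and $y_i=x_i$ for $i \neq a$. Then
\[
x \in C(v \circ z) \quad \Longleftrightarrow \quad y \in C(v) \ \textrm{ and } \ x|_G \in C(z+y_au_G).
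\]
\end{lemma}

\begin{proof}
We have $\overline{S \cap T}=\overline S \cap \overline T$, and $\overline{S \cup T}$ is either $\overline S \cup \overline T$ or $\overline S \cup \overline T \cup \{a\}$. Adding $a$ to a coalition that does not contain it raises $v$ by at least $v(\{a\}) \geq 0$. Hence $S \mapsto v(\overline S)$ is convex, and so is $v \circ z$.

The core constraints for the coalitions that contain $G$ or are disjoint from $G$ say that $y \in C(v)$. The constraints for $S \subsetneq G$ say that $x|_G \in C(z+y_au_G)$. The inequality for any other $S$ is the sum of those for $S \setminus G$ and $S \cap G$.
\end{proof}

\begin{prop}\label{prop:limit}
In the setting of Lemma \ref{lem:fibers}, suppose that $z$ is connected. As $K \to \infty$,
\begin{align*}
\mu_i(v \circ Kz) &\longrightarrow \mu_i(v) \qquad \textrm{for } i \in N \setminus \{a\},\\
\mu_a(v \circ Kz)-K\mu_a(z) &\longrightarrow r(z,a)\,\mu_a(v).
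\end{align*}
\end{prop}

\begin{proof}
Let $V(t)$ be the volume of $C(z+tu_G)$. It is continuous and positive for $t \geq 0$. Let $x$ be uniform in $C(v \circ Kz)$. By Lemma \ref{lem:fibers}, the corresponding point $y$ has density proportional to $V(y_a/K)$ on $C(v)$. The coordinate $y_a$ is nonnegative and bounded on $C(v)$, so this density converges uniformly to a constant. Hence $\E y \to \mu(v)$, which gives the first limit.

Given $y$, the point $x|_G$ is uniform in $C(Kz+y_au_G)$. Therefore
\[
\E[x_a \mid y]=K\mu_a\!\left(z+\frac{y_a}{K}u_G\right)=K\mu_a(z)+r(z,a)\,y_a+O(1/K),
\]
uniformly in $y$. Taking expectations gives the second limit.
\end{proof}

\begin{cor}\label{cor:rates}
Let $\rho$ be an $n$-rate.
\begin{enumerate}
\item If $r$ is a slope of a connected convex game with $m$ players, then $r\rho$ is an $(n+m-1)$-rate.
\item If $n \geq 2$, then $\rho$ is also an $(n+1)$-rate.
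\end{enumerate}
\end{cor}

\begin{proof}
Rates form closed sets, so we may assume that $\rho$ is the quotient (\ref{eq:quotient}). After translating the core, we may also assume that $v$ is nonnegative on singletons. For the first claim, take $a=i$ and a game $z$ with $r(z,a)=r$. For the second, take $a \neq i$ and $z=z_1$. In both cases apply Proposition \ref{prop:limit} to $v$ and to $v+tu_N$, subtract, and use (\ref{eq:commute}).
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:threshold} and \ref{th:loss}]
Let $\rho$ be an $n$-rate. If $\rho \geq 0$, then $-\rho/2$ is an $(n+3)$-rate, by Corollary \ref{cor:rates}.1 applied to the star $z_3$. If $\rho<0$, then $n \geq 2$, and $\rho$ is an $(n+3)$-rate by Corollary \ref{cor:rates}.2. This proves that $D_{n+3} \geq R_n/2$.

The zero game with one player shows that $1$ is a $1$-rate. The star $z_9$ has slope $-7/2$, so $(-7/2)^j$ is a $(9j+1)$-rate for every $j \geq 0$. Hence $D_{9j+4} \geq \frac12(7/2)^j$, and Corollary \ref{cor:rates}.2 extends this bound to all $n \geq 9j+4$. We started from the zero game and substituted only stars, so all the games involved are totally positive. Together with Proposition \ref{prop:three}, this also proves Theorem \ref{th:threshold}.

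Finally, let $z$ be any convex game on a set $G$ of $m$ players. The function $t \mapsto \mu_a(z+tu_G)$ is continuous for $t \geq 0$ and differentiable for $t>0$. By the mean value theorem, each quotient of the form (\ref{eq:quotient}) for $z$ is a slope of a connected game $z+su_G$ with $s>0$. Corollary \ref{cor:rates}.1 then gives $R_{n+m-1} \geq R_nR_m$.
\end{proof}

\bigskip
\bigskip

\noindent
\begin{Large}
\textsf{PART 2. STABILITY OF THE CORE-CENTER.}
\end{Large}

\bigskip

In Section \ref{sec:lipschitz} we state the upper bounds and combine them with Part 1. In Section \ref{sec:fixed} we prove Lipschitz continuity for polytopes with fixed facet directions (Theorem \ref{th:general}). In Section \ref{sec:trees} we bound the surface-to-volume ratio of a core. In Section \ref{sec:reduced} we use that bound in an induction on the number of players (Theorem \ref{th:upper}). Section \ref{sec:questions} lists some open questions.

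\section{\textsf{Lipschitz constants.}}\label{sec:lipschitz}

Hoffman's error bound \cite{Hof} implies that a polytope with fixed facet directions depends on its right-hand sides in a Lipschitz way, for the Hausdorff distance. This does not control the centroid: a thin rectangle and a thin triangle can be arbitrarily close while their centroids stay far apart. Nevertheless, we have the following.

\begin{theorem}\label{th:general}
Let $\ell_1,\ldots,\ell_m$ be linear functionals on a finite-dimensional real vector space, such that $0$ is the only point where all of them are nonnegative. Then the centroid of
\[
P(\beta)=\{x \, : \, \ell_j(x) \geq \beta_j \textrm{ for } 1 \leq j \leq m\}
\]
is a Lipschitz function on $\{\beta \in \R^m : P(\beta) \neq \emptyset\}$.
\end{theorem}

Taking the functionals $x(S)$ and $-x(N)$ on $\R^N$, we obtain a strengthening of the continuity theorem of \cite{GS}.

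\begin{cor}\label{cor:balanced}
The core-center is Lipschitz continuous on the balanced games on $N$.
\end{cor}

\begin{deff}
Let $L_n$ be the smallest number such that $|\mu_i(v)-\mu_i(v')| \leq L_n\|v-v'\|$ for all convex games $v,v'$ on the same set of $n$ players and all players $i$.
\end{deff}

\begin{theorem}\label{th:upper}
We have $L_n \leq 81^{n-1}$.
\end{theorem}

\begin{cor}\label{cor:growth}
The numbers $D_n$, $R_n$ and $L_n$ are all $2^{\Theta(n)}$. The limits $\lim D_n^{1/n}$ and $\lim R_n^{1/n}$ exist, and their common value $\gamma$ satisfies $(7/2)^{1/9} \leq \gamma \leq 81$.
\end{cor}

\begin{proof}
Clearly $D_n \leq R_n \leq L_n$, so Theorems \ref{th:loss} and \ref{th:upper} give the first claim and the bounds on $\gamma$. The numbers $R_n$ are positive, since the quotients (\ref{eq:quotient}) of the $n$ players add up to $1$. The sequence $(R_{n+1})$ is supermultiplicative, so $R_n^{1/n}$ converges by Fekete's lemma. Since $R_{n-3}/2 \leq D_n \leq R_n$, the sequence $D_n^{1/n}$ has the same limit.
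\end{proof}

\section{\textsf{Polytopes with fixed facet directions.}}\label{sec:fixed}

\begin{proof}[Proof of Theorem \ref{th:general}]
We use induction on the dimension of the space, the case of dimension $0$ being trivial. For each $j$ with $\ell_j \neq 0$, choose a vector $q_j$ with $\ell_j(q_j)=1$. The slice of $P(\beta)$ by the hyperplane $\ell_j=t$ is
\[
tq_j+\{y \in \ker \ell_j \, : \, \ell_h(y) \geq \beta_h-t\ell_h(q_j) \textrm{ for } 1 \leq h \leq m\}.
\]
By induction there is a constant $K$, independent of $j$ and $\beta$, such that the centroid of this slice is a $K$-Lipschitz function of $t$ wherever the slice is nonempty.

Suppose that $P=P(\beta)$ is nonempty, and that $P'$ is obtained by lowering a single $\beta_j$ by $\epsilon>0$. We claim that the centroids of $P$ and $P'$ are at distance at most $K\epsilon$. If $\ell_j$ is constant on $P'$, then $P=P'$. Otherwise, let $\tau'$ be the value of $\ell_j$ at a uniform point of $P'$, and let $c(t)$ be the centroid of the slice of $P'$ at height $t$. The centroid of $P'$ is $\E\,c(\tau')$. Put $F(t)=\Pr(\tau' \geq t)$, and note that $F(\beta_j-\epsilon)=1$.

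If $F(\beta_j)=0$, then $P$ is the slice of $P'$ at height $\beta_j$, and $\beta_j-\epsilon \leq \tau' \leq \beta_j$. The claim follows in this case.

If $F(\beta_j)>0$, let $\tau$ have the law of $\tau'$ conditioned on $\tau' \geq \beta_j$. The centroid of $P$ is $\E\,c(\tau)$. The function $F$ is log-concave by the Brunn--Minkowski inequality. Hence for $t \geq \beta_j-\epsilon$ we have
\[
\Pr(\tau \geq t+\epsilon)=\frac{F(t+\epsilon)}{F(\beta_j)} \leq \frac{F(t)}{F(\beta_j-\epsilon)}=\Pr(\tau' \geq t).
\]
For smaller $t$ the right-hand side is $1$, so the inequality between the two probabilities holds for all $t$. Also, $\tau$ stochastically dominates $\tau'$. The quantile coupling therefore satisfies $\tau' \leq \tau \leq \tau'+\epsilon$, and the claim follows.

Now let $P(\beta)$ and $P(\beta')$ be any two nonempty polytopes of the family. Starting from either one, we can reach the coordinatewise minimum of $\beta$ and $\beta'$ by lowering one coordinate at a time. So their centroids are at distance at most $K\sum_j|\beta_j-\beta'_j|$.
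\end{proof}

\section{\textsf{Facet densities and Gomory--Hu trees.}}\label{sec:trees}

Throughout this section $v$ is a connected convex game with $n \geq 2$ players, and $d=n-1$. Let $H_0=\{x \in \R^N : x(N)=0\}$.

\begin{deff}
For $\emptyset \neq S \subsetneq N$, let $F_S$ be the face of $C(v)$ on which $x(S)=v(S)$, and let $\nu_S$ be the orthogonal projection of the indicator vector of $S$ to $H_0$. The \emph{density} of $S$ and the \emph{total density} of $v$ are
\[
\sigma_S=\frac{\mathrm{Vol}_{d-1}(F_S)}{|\nu_S|\,\mathrm{Vol}_d(C(v))}, \qquad \sigma(v)=\sum_{\emptyset \neq S \subsetneq N}\sigma_S.
\]
\end{deff}

Different coalitions give vectors $\nu_S$ with different directions, so each facet of the core occurs exactly once among the $F_S$. Let $\xi$ be an affine vector field on $C(v)$ with values in $H_0$. The divergence theorem gives
\begin{equation}\label{eq:div}
\operatorname{div}\xi=-\sum_S \sigma_S \cdot \big(\textrm{mean of } \xi(x)(S) \textrm{ over } x \in F_S\big).
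\end{equation}

To use (\ref{eq:div}) we need coordinates adapted to the widths of the core. Say that $S$ \emph{separates} two players if it contains exactly one of them. The width function $w$ is submodular and satisfies $w(S)=w(N \setminus S)$. Such functions have Gomory--Hu trees:

\begin{theorem}\label{th:GH}\cite{GR,GH}
There is a tree with vertex set $N$ with the following property. If we delete an edge $ab$, then the component containing $a$ has the smallest width among all coalitions that separate $a$ and $b$.
\end{theorem}

Fix such a tree, with edges $a_1b_1,\ldots,a_db_d$. Let $S_j$ be the component containing $a_j$ after deleting the $j$th edge, and let $\lambda_j=w(S_j)$. We number the edges so that
\[
0<\lambda_1 \leq \cdots \leq \lambda_d.
\]
An edge \emph{crosses} $S$ if $S$ separates its endpoints. Put $\alpha_j=e_{a_j}-e_{b_j}$. Then $\alpha_j(S)=\pm1$ if the $j$th edge crosses $S$, and $\alpha_j(S)=0$ otherwise. The only edge that crosses $S_j$ is the $j$th one, so the functionals $x(S_j)$ are dual to the basis $\alpha_1,\ldots,\alpha_d$ of $H_0$. Thus for all $x,p \in C(v)$ we have
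\begin{equation}\label{eq:coords}
x-p=\sum_{j=1}^d(x-p)(S_j)\,\alpha_j, \qquad |(x-p)(S_j)| \leq \lambda_j.
\end{equation}
In particular, $w(S)$ is at most the sum of the $\lambda_j$ over the edges that cross $S$.

\begin{lemma}\label{lem:midpoint}
For each $j$ there is a point $p_j \in C(v)$ such that $p_j(S) \geq v(S)+\lambda_j/2$ whenever the $j$th edge crosses $S$.
\end{lemma}

\begin{proof}
We use Frank's separation theorem \cite{Fr}: if $f$ is supermodular, $g$ is submodular, $f(\emptyset)=g(\emptyset)=0$ and $f \leq g$, then some $q \in \R^N$ satisfies $f(S) \leq q(S) \leq g(S)$ for all $S$. Take
\[
f(S)=v(S)+\lambda_j\alpha_j(S), \qquad g(S)=v(N)-v(N \setminus S).
\]
The condition $f \leq g$ says that $\lambda_j\alpha_j(S) \leq w(S)$, which holds by Theorem \ref{th:GH}. The resulting $q$ has $q(N)=v(N)$. The upper bounds say that $q \in C(v)$, and the lower bounds say that $q-\lambda_j\alpha_j \in C(v)$. Let $p_j$ be the midpoint of these two points.
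\end{proof}

We will apply (\ref{eq:div}) to the vector fields that dilate the first $k$ coordinates in (\ref{eq:coords}) and leave the others unchanged. Dilations of an initial segment of the standard coordinates were used by Ardila and Doker \cite{AD} to subdivide lifted generalized permutahedra and compute their volumes. Here we need their infinitesimal form, in the coordinates of the tree.

The point of the next estimate is that the coefficient of $1/\lambda_k$ does not depend on $n$.

\begin{prop}\label{prop:density}
We have
\[
\sigma(v) \leq \sum_{k=1}^d\frac{4k\,e^{3(k-1)}}{\lambda_k}.
\]
\end{prop}

\begin{proof}
For an integer $s$, say that the $j$th edge has \emph{level} $s$ if $2^s \leq \lambda_j<2^{s+1}$. Let $n_s$ be the number of edges of level $s$, and put
\[
k_s=\sum_{r \leq s}n_r, \qquad m_s=\sum_{r \leq s}2^{r-s}n_r.
\]
Every coalition $\emptyset \neq S \subsetneq N$ is crossed by some edge. Its \emph{level} is the largest level of such an edge. Let $A_s$ be the sum of the densities $\sigma_S$ over the coalitions of level at least $s$. Then $A_s=\sigma(v)$ for small $s$, and $A_s=0$ for large $s$.

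Suppose that $n_s>0$. Let $p \in C(v)$ be the average of the points $p_j$ over the edges of level $s$, and consider the vector field
\[
\xi(x)=\sum_{j=1}^{k_s}(x-p)(S_j)\,\alpha_j.
\]
Its divergence is $k_s$. For $x \in F_S$, we bound $-\xi(x)(S)$ from below in three cases.

\begin{itemize}
\item If $S$ has level less than $s$, then no edge of index greater than $k_s$ crosses $S$. By (\ref{eq:coords}), $-\xi(x)(S)=p(S)-v(S) \geq 0$.
\item If $S$ has level $s$, the same equality holds. Some edge of level $s$ crosses $S$, so Lemma \ref{lem:midpoint} gives $-\xi(x)(S) \geq 2^{s-1}/n_s$.
\item If $S$ has level greater than $s$, then (\ref{eq:coords}) gives
\[
-\xi(x)(S) \geq -(\lambda_1+\cdots+\lambda_{k_s}) \geq -2^{s+1}m_s.
\]
\end{itemize}
Substituting into (\ref{eq:div}), we get
\[
k_s \geq \frac{2^{s-1}}{n_s}(A_s-A_{s+1})-2^{s+1}m_sA_{s+1},
\]
or equivalently
\[
A_s \leq 2^{1-s}n_sk_s+(1+4n_sm_s)A_{s+1}.
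\]
The last inequality also holds when $n_s=0$, since then $A_s=A_{s+1}$. Iterating it gives
\begin{equation}\label{eq:iterate}
\sigma(v) \leq \sum_{s \, : \, n_s>0}2^{1-s}n_sk_s\prod_{r<s}(1+4n_rm_r).
\end{equation}

If $n_r>0$, then $n_r,m_r \geq 1$, so $1+4n_rm_r \leq 5n_rm_r \leq e^{n_r+m_r}$. The resulting bound $1+4n_rm_r \leq e^{n_r+m_r}$ is trivial if $n_r=0$. Since $\sum_{r<s}m_r \leq 2k_{s-1}$, the product in (\ref{eq:iterate}) is at most $e^{3k_{s-1}}$. For $n_s>0$ we also have $n_s \leq e^{3(n_s-1)}$ and $2^{1-s}<4/\lambda_{k_s}$. So the term of index $s$ is at most $4ke^{3(k-1)}/\lambda_k$ with $k=k_s$. Different terms have different values of $k$, and the result follows.
\end{proof}

Thus, if the core has a large boundary, then every player lies in a narrow coalition that leaves out many other players.

\begin{cor}\label{cor:narrow}
For every player $i$ there are an integer $1 \leq k \leq n-1$ and a coalition $B \ni i$ such that
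\[
|B| \leq n-k \qquad \textrm{and} \qquad 1+2w(B)\sigma(v) \leq \tfrac12 \cdot 81^k.
\]
\end{cor}

\begin{proof}
Since $\sum_{k \geq 1}2^{-k}=1$, Proposition \ref{prop:density} gives an index $k$ with
\[
\sigma(v) \leq 2^k \cdot \frac{4ke^{3(k-1)}}{\lambda_k}.
\]
Delete the first $k$ edges of the tree, and let $B$ be the component containing $i$. There are $k$ other components, so $|B| \leq n-k$. Only deleted edges cross $B$, so $w(B) \leq k\lambda_k$. Using $8k^2 \leq 9 \cdot 2^k$ and $4e^3<81$, we obtain
\[
1+2w(B)\sigma(v) \leq 1+8k^22^ke^{3(k-1)} \leq 1+36\,(4e^3)^{k-1} \leq 37 \cdot 81^{k-1}. \qedhere
\]
\end{proof}

\section{\textsf{Reduced games.}}\label{sec:reduced}

Fixing the payoffs outside a coalition leaves the core of a smaller game, the \emph{reduced game} of Davis and Maschler \cite{DM}. Its convexity goes back to \cite{MPS}. We will also need the fact that it hardly depends on those payoffs when the coalition is narrow.

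\begin{lemma}\label{lem:reduced}
Let $v$ be a convex game, let $\emptyset \neq B \subsetneq N$, and let $x \in C(v)$. For $S \subseteq B$ define
\[
v_x(S)=\max_{T \subseteq N \setminus B}\big(v(S \cup T)-x(T)\big).
\]
Then $v_x$ is a convex game on $B$, and its core is the set of $y \in \R^B$ such that $(y,x|_{N \setminus B}) \in C(v)$. Moreover, $\|v_x-v|_B\| \leq w(B)$, where $v|_B$ is the restriction of $v$ to the subsets of $B$.
\end{lemma}

\begin{proof}
Since $x \in C(v)$, we have $v_x(S) \leq x(S)$. Equality holds for $S=\emptyset$, by taking $T=\emptyset$, and for $S=B$, by taking $T=N \setminus B$. So $v_x$ is a game, and the description of its core is immediate.

Let $T$ and $T'$ attain the maxima for $S$ and $S'$. Applying the convexity of $v$ to $S \cup T$ and $S' \cup T'$ gives $v_x(S)+v_x(S') \leq v_x(S \cup S')+v_x(S \cap S')$.

Finally, $v_x(S) \geq v(S)$, while convexity gives
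\[
v(S \cup T)-v(S)-x(T) \leq v(B \cup T)-v(B)-x(T) \leq x(B)-v(B) \leq w(B)
\]
for every $T \subseteq N \setminus B$.
\end{proof}

\begin{prop}\label{prop:local}
Let $v$ be a connected convex game and let $i \in B \subsetneq N$. As $v'$ tends to $v$ through convex games with $v'(N)=v(N)$, we have
\[
\limsup\frac{|\mu_i(v')-\mu_i(v)|}{\|v'-v\|} \leq L_{|B|}\big(1+2w(B)\sigma(v)\big).
\]
\end{prop}

\begin{proof}
Write $\epsilon=\|v'-v\|$, $L=L_{|B|}$, $P=C(v)$ and $P'=C(v')$. For small $\epsilon$ the game $v'$ is connected, so $P$ and $P'$ have full dimension in the same hyperplane. Let $f$ and $f'$ be their uniform probability densities, and let
\[
\delta=\int\max(0,f-f')=\int\max(0,f'-f).
\]

We first estimate $\delta$. Consider a point that lies in exactly one of $P$ and $P'$. It satisfies all the inequalities of $P$ up to an error $\epsilon$, and for some $\emptyset \neq S \subsetneq N$ its value $x(S)$ lies between $v(S)$ and $v'(S)$. For a fixed $S$, these points lie in a slab of thickness at most $\epsilon/|\nu_S|$, and their cross-sections parallel to the slab have volume at most $\mathrm{Vol}_{n-2}(F_S)+o(1)$. Summing over $S$, we get
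\begin{equation}\label{eq:TV}
\delta=1-\frac{\vol(P \cap P')}{\max(\vol P,\vol P')} \leq \frac{\vol(P \,\triangle\, P')}{\vol P} \leq \big(\sigma(v)+o(1)\big)\epsilon.
\end{equation}

Next, put
\[
\psi(x)=\mu_i(v_x)-\mu_i(v|_B) \ \textrm{ on } P, \qquad \psi'(x)=\mu_i(v'_x)-\mu_i(v|_B) \ \textrm{ on } P'.
\]
By Lemma \ref{lem:reduced} and Fubini's theorem, $\mu_i(v_x)$ is the conditional mean of $x_i$ given $x|_{N \setminus B}$, for $x$ uniform in $P$. The same holds for $v'$ and $P'$. Therefore
\begin{align*}
\mu_i(v)-\mu_i(v') &=\int_P\psi f-\int_{P'}\psi'f'\\
&=\int_{P \cap P'}(\psi-\psi')\min(f,f')+\int_P\psi\max(0,f-f')-\int_{P'}\psi'\max(0,f'-f).
\end{align*}
On $P \cap P'$ we have $\|v_x-v'_x\| \leq \epsilon$, so $|\psi-\psi'| \leq L\epsilon$. Lemma \ref{lem:reduced} gives $|\psi| \leq Lw(B)$ on $P$. The width of $B$ in $v'$ is at most $w(B)+2\epsilon$, and $\|v'|_B-v|_B\| \leq \epsilon$, so the same lemma gives $|\psi'| \leq L(w(B)+3\epsilon)$ on $P'$. Altogether,
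\[
|\mu_i(v)-\mu_i(v')| \leq L\epsilon+L\big(2w(B)+3\epsilon\big)\delta,
\]
and the result follows from (\ref{eq:TV}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:upper}]
We use induction on $n$, starting from $L_1=1$. Let $n \geq 2$, let $v^0$ and $v^1$ be convex games, and fix a player $i$. By Corollary \ref{cor:balanced}, we may add a small positive multiple of $u_N$ to both games and assume that they are connected.

Choose a player $j \neq i$, and subtract $(v^1(N)-v^0(N))\,u_{\{j\}}$ from $v^1$. This preserves convexity, connectedness and $\mu_i(v^1)$, and it at most doubles the distance between the games. So it suffices to prove that
\begin{equation}\label{eq:half}
|\mu_i(v^1)-\mu_i(v^0)| \leq \tfrac12 \cdot 81^{n-1}\,\|v^1-v^0\| \qquad \textrm{when } v^0(N)=v^1(N).
\end{equation}

Every game $v$ on the segment from $v^0$ to $v^1$ is convex and connected. For such a $v$, choose $k$ and $B$ as in Corollary \ref{cor:narrow}. By induction, $L_{|B|} \leq 81^{n-k-1}$. Proposition \ref{prop:local} then shows that, along the segment, the difference quotients of $\mu_i$ at $v$ have upper limit at most
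\[
81^{n-k-1} \cdot \tfrac12 \cdot 81^k=\tfrac12 \cdot 81^{n-1}
\]
in absolute value. This holds at every point of the segment, which proves (\ref{eq:half}).
\end{proof}

\begin{rem}
Exponential sensitivity requires widths of very different sizes, such as those produced in Section \ref{sec:subst}. To see this, apply (\ref{eq:div}) to $\xi(x)=x-p$, where $p$ is the average of $p_1,\ldots,p_d$. This gives $\sigma(v) \leq 2d^2/\lambda_1$, and $\lambda_1$ is the smallest width of a nonempty proper coalition. Taking $B=\{i\}$ in Proposition \ref{prop:local}, we see that the local Lipschitz constant of $\mu_i$ at a connected game is at most $2+8d^2\,w(\{i\})/\lambda_1$. At a connected matroid polytope, for instance, it is $O(n^2)$.
\end{rem}

\section{\textsf{Questions and further directions.}}\label{sec:questions}

Several problems remain open.

\begin{itemize}
\item
Determine the constant $\gamma$ of Corollary \ref{cor:growth}. Does $L_n^{1/n}$ converge to the same limit?
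\item
We showed that $D_4 \geq 1/2$. Is the star the worst game with four players?
\item
Find the order of growth of the Lipschitz constant of the core-center on all balanced games. Corollary \ref{cor:balanced} shows that it is finite, and Theorem \ref{th:loss} shows that it is at least exponential.
\item
Characterize the convex games $v$ for which $t \mapsto \mu(v+tu_N)$ is nondecreasing in every coordinate. By Proposition \ref{prop:star}, this class contains no star with three or more leaves.
\end{itemize}

\end{document}
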